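\documentclass[11pt, reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\step}[1]{\medskip\textbf{#1}\par}

\title{A priori estimates and discontinuity of least energy solutions of the nonlinear Schr\"odinger equation in a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Neumann problem for $-\Delta u+u=u^p$ in $\R^{N-1}\times(0,L)$. The ground state of $\R^{N-1}$ is a least energy solution up to a width $L_*$, and Dancer's periodic solutions bifurcate from it at a width $L_b$. Berestycki and Wei asserted that $L_*=L_b$ and conjectured that the least energy solutions form a continuous family starting there. For $N=2$ the equality is a theorem of Dolbeault, Esteban and Loss. We prove that it fails in every dimension $N\ge3$ when $p$ is at or slightly below the Sobolev exponent. For these subcritical $p$ the least energy solutions jump at $L_*$, and periodic solutions are not determined by their period. The proof rests on an a priori estimate for the unstable eigenvalue of the ground state and needs no computer assistance.
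\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Introduction}

This paper concerns the positive $H^1$ solutions of
\begin{equation}\label{NLS}\tag{NLS}
-\Delta u+u-u^p=0\quad\text{in }\R^{n}\times(0,L),\qquad \partial_tu=0\quad\text{for }t\in\{0,L\}.
\end{equation}
Here $N=n+1\ge2$ is the total dimension, $(x,t)\in\R^n\times(0,L)$, and $p>1$. If $N\ge3$ we assume $p\le p_S:=\frac{N+2}{N-2}$, and if $N=2$ we put $p_S=\infty$.

By even reflection, a solution of \eqref{NLS} gives a standing wave of the focusing Schr\"odinger equation on the waveguide $\R^n\times(\R/2L\mathbb{Z})$. For every $L$, the positive radial solution $Q=Q_p\in H^1(\R^n)$ of $-\Delta Q+Q=Q^p$ solves \eqref{NLS}. We call $Q$ and its translates the \emph{trivial} solutions. Let $\lambda_1>0$ be the largest eigenvalue of
\[
A:=\Delta-1+pQ^{p-1}\quad\text{on }L^2(\R^n),\qquad\text{and set}\qquad L_b:=\frac{\pi}{\sqrt{\lambda_1}},\quad E:=\int_{\R^n}Q^{p+1}.
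\]
Dancer \cite{Da} found solutions depending on $t$ which bifurcate from $Q$ at $L=L_b$. They are the analogues of Delaunay's surfaces, and they serve as ends in the constructions of entire solutions in \cite{DKPW,Ma}.

We identify $u$ with the function $u(x,Lt)$ on $\Sigma:=\R^n\times(0,1)$. Solutions of \eqref{NLS} are then critical points of
\[
J_L(u):=\frac{\|u\|_L^2}{\|u\|_{L^{p+1}(\Sigma)}^2},\qquad \|u\|_L^2:=\int_\Sigma\left(|\nabla_xu|^2+L^{-2}|\partial_tu|^2+u^2\right).
\]
A solution has \emph{least energy} if it attains $\mu(L):=\inf\{J_L(u):0\ne u\in H^1(\Sigma)\}$. Since $(L/L')^2\mu(L)\le\mu(L')\le\mu(L)$ for $L<L'$, the function $\mu$ is continuous and non-increasing. It is bounded by $\mu_0:=J_L(Q)=E^{\frac{p-1}{p+1}}$. The symmetry breaking threshold is
\[
L_*:=\inf\{L>0:\mu(L)<\mu_0\}.
\]
For $L>L_b$ the function $Q$ is not even a local minimizer of $J_L$, so $L_*\le L_b$. Two further results are known.

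\begin{thm}[{\cite[Theorem 1.1 (1)]{BW}}]\label{thmBW}
If $N\ge2$ and $1<p<p_S$, then $\mu(L)$ is attained for every $L$, and $L_*>0$.
\end{thm}

\begin{thm}[\cite{DEL}]\label{thmDEL}
If $N=2$, $p>1$ and $L\le L_b$, then all positive solutions of \eqref{NLS} are trivial. In particular $L_*=L_b$.
\end{thm}

Theorem \ref{thmDEL} is the planar case of the theorem by which Dolbeault, Esteban and Loss determined the symmetry region of the Caffarelli--Kohn--Nirenberg inequalities. Its proof relies on there being only one unbounded direction.

Berestycki and Wei \cite[Remark after Theorem 1.1]{BW} state the formula $L_*=L_b$ in all dimensions, but the argument in \cite[\S2]{BW} gives only $L_*\le L_b$. They also conjecture that the least energy solutions form a continuous family as $L$ runs from $L_*$ to $\infty$. In their picture this family leads from $Q$ to a spike, just as the unduloids lead from the cylinder to a string of spheres. Thresholds for related problems with prescribed mass are studied in \cite{TTV,Luo1,Luo2,PVY}. To our knowledge, the validity of $L_*=L_b$ has not been decided in any dimension $N\ge3$.

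We show that in \emph{every} dimension $N\ge3$ there are subcritical exponents for which the formula is false and no continuous family of least energy solutions leaves $Q$.

\subsection{A priori estimates}

Let $S_N=\frac{N(N-2)}{4}|\Sp^N|^{2/N}$ be the sharp Sobolev constant of $\R^N$ \cite{Au,Ta}. Our first result bounds the eigenvalue $\lambda_1$ by the energy of $Q$.

\begin{thm}\label{thmbound}
Let $N\ge3$ and $p=p_S$. Then
\begin{equation}\label{mainest}
\frac{2\pi}{\sqrt{\lambda_1}}\int_{\R^{N-1}}Q^{p+1}\,dx>S_N^{N/2}.
\end{equation}
\end{thm}

In other words, at the bifurcation point one period of the trivial solution carries more energy than an Aubin--Talenti bubble.

The idea of comparing a symmetric state with a concentrated one is not new. It is familiar from the isoperimetric problem between parallel planes, where cylinders compete with half-balls \cite{PR}. Dolbeault, Esteban, Tarantello and Tertikas \cite{DETT} used it to find symmetry breaking without linear instability for weighted interpolation inequalities. In those problems the symmetric state is explicit. Here $Q$, $E$ and $\lambda_1$ have no known closed form, and \eqref{mainest} has to be proved in infinitely many dimensions, with little room in the lowest ones.

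We get around this by working with a few integrals of powers of $Q$. A Temple type inequality \cite{Te}, applied to a combination of $Q$ and its scaling derivative, bounds $\lambda_1$ in terms of $\int Q^{2p}$. The equation expresses the Dirichlet integral of each power of $Q$ through integrals of the same kind. Hence the sharp Gagliardo--Nirenberg inequalities of Del Pino and Dolbeault \cite{DD} become algebraic relations, which lead from $\int Q^{2p}$ down to $\int Q^{p+1}$. The powers are chosen so that all these inequalities are sharp for the same profile, and this keeps the loss small.

\subsection{Discontinuity and non-uniqueness}

From Theorem \ref{thmbound} we deduce our main result.

\begin{thm}[Symmetry breaking before bifurcation]\label{thmmain}
For every $N\ge3$ there is $p_N\in(1,p_S)$ such that
\[
L_*<L_b=\frac{\pi}{\sqrt{\lambda_1}}\qquad\text{for all }p\in(p_N,p_S].
\]
\end{thm}

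Together with Theorem \ref{thmDEL}, this shows that the formula $L_*=L_b$ holds for all subcritical exponents if and only if $N=2$. The next theorem describes the transition.

\begin{thm}[Discontinuity]\label{thmjump}
Let $N\ge3$ and $p\in(p_N,p_S)$.
\begin{enumerate}
\item For $L<L_*$ all least energy solutions are trivial.
\item At $L=L_*$ there are both trivial and nontrivial least energy solutions, and $\mu$ is not differentiable at $L_*$.
\item There is $\delta>0$ such that every least energy solution $u$ with $L_*<L<L_*+\delta$ satisfies
\[
\inf_{y\in\R^n}\|u-Q(\cdot-y)\|_{L^{p+1}(\Sigma)}\ge\delta.
\]
\end{enumerate}
In particular, no choice $L\mapsto u_L\in L^{p+1}(\Sigma)$ of least energy solutions is continuous at $L_*$.
\end{thm}

The rigidity in Theorem \ref{thmDEL} fails as well, and so does uniqueness of the periodic solution with a given period.

\begin{thm}[Non-uniqueness]\label{thmtwo}
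Let $N\ge3$, $p\in(p_N,p_S)$ and $L\in[L_*,L_b)$. Then \eqref{NLS} has two positive solutions $u_1,u_2$, both radial in $x$ and strictly decreasing in $t$, with $J_L(u_1)\le\mu_0<J_L(u_2)$.
\end{thm}

\begin{rmk}
The exponent $p_N$ comes from a continuity argument and is not explicit. We do not decide whether $L_*=L_b$ for smaller $p$, or whether the nontrivial least energy solutions depend continuously on $L$ in the open interval $(L_*,\infty)$.
\end{rmk}

\subsection{Structure of the paper and notations}
Properties of $Q$ and the sharp inequalities that we need are collected in \S\ref{s2}. Theorem \ref{thmbound} is proved in \S\ref{s3}, and Theorems \ref{thmmain}--\ref{thmtwo} in \S\ref{s4}. Two elementary estimates are left to the appendix.

From now on $N\ge3$ and $n=N-1$. We write $\|\cdot\|_r$ for the $L^r$ norm and $\langle\cdot,\cdot\rangle$ for the $L^2$ product. The product associated with $\|\cdot\|_L$ is $\langle\cdot,\cdot\rangle_L$. The volume of the unit sphere in $\R^{k+1}$ is $|\Sp^k|=2\pi^{\frac{k+1}2}/\Gamma(\frac{k+1}{2})$.

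\section{Preliminaries for the ground state}\label{s2}

The exponent $p_S=\frac{n+3}{n-1}$ is subcritical in $\R^n$, so the classical theory applies to $Q_p$ for all $p\in(1,p_S]$.

\begin{prop}[{see \cite{BL,GNN,Kw,CGNT}}]\label{propQ}
Let $1<p\le p_S$.
\begin{enumerate}
\item The positive $H^1(\R^n)$ solutions of $-\Delta u+u=u^p$ are the translates of $Q$. The function $Q$ is smooth, decays exponentially with its derivatives, and minimizes $\|u\|_{H^1}^2/\|u\|_{p+1}^2$.
\item $\langle A\phi,\phi\rangle\le0$ whenever $\langle\phi,Q^p\rangle=0$. The spectrum of $A$ is contained in $(-\infty,0]\cup\{\lambda_1\}$, and the kernel of $A$ contains no nonzero radial function.
\item (Pohozaev identity) $\int Q^2=\big(1-\frac{n(p-1)}{2(p+1)}\big)E$. For $p=p_S$ this reads $\int Q^2=E/N$.
\end{enumerate}
\end{prop}

Next we recall the sharp Gagliardo--Nirenberg inequalities.

\begin{prop}[{\cite[Theorem 1]{DD}}]\label{propDD}
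Let $n\ge2$ and $\alpha>1$, with $\alpha\le\frac n{n-2}$ if $n\ge3$. Let $\theta\in(0,1]$ be the exponent dictated by scaling. Among functions $f\in L^{\alpha+1}\cap L^{2\alpha}(\R^n)$ with $\nabla f\in L^2$, the best constant in
\[
\|f\|_{2\alpha}\le C\|\nabla f\|_2^\theta\|f\|_{\alpha+1}^{1-\theta}
\]
is attained by $f=(1+|x|^2)^{-1/(\alpha-1)}$.
\end{prop}

For $s>n$, take $\alpha=\frac{s}{s-2}$ and $f=v^{1-s/2}$. Then $f^{2\alpha}=v^{-s}$, $f^{\alpha+1}=v^{1-s}$, and $|\nabla f|^2$ is a constant multiple of $v^{-s}|\nabla v|^2$. So Proposition \ref{propDD} says that the quantity
\[
\mathcal{G}_s(v):=\left(\frac{\int v^{-s}|\nabla v|^2}{\int v^{-s}}\right)^{\frac n2}\left(\int v^{1-s}\right)^{s-n}\left(\int v^{-s}\right)^{1+n-s},
\]
which is invariant under $v\mapsto c\,v(b\,\cdot)$, satisfies
\begin{equation}\label{GN}
\mathcal{G}_s(v)\ge\mathcal{G}_s(v_*),\qquad v_*(x):=\frac{1+|x|^2}{2}.
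\end{equation}
The optimizer $v_*$ is the same for all $s$. Stereographic projection and the Beta integral give
\begin{equation}\label{beta}
\int v_*^{-n}=|\Sp^n|,\qquad \int v_*^{-s-1}=\frac{2s-n}{s}\int v_*^{-s}\quad(s\ge n).
\end{equation}
Since $|\nabla v_*|^2=2v_*-1$, we also have
\begin{equation}\label{beta2}
\int v_*^{-s}|\nabla v_*|^2=\frac{n}{2s-n-2}\int v_*^{-s}\quad(s\ge n+1).
\end{equation}

\section{A priori estimates for the ground state}\label{s3}

This section is devoted to Theorem \ref{thmbound}. Throughout, $p=p_S$, so that $\frac1{p-1}=\frac{N-2}{4}$ and $p+1=\frac{2N}{N-2}$.

\step{Step 1. Normalization.}

Put
\[
\ell^2:=\frac{N(N-2)}4,\qquad v(x):=Q(\ell x)^{-\frac2{N-2}},\qquad \Lambda:=\ell^2\lambda_1.
\]
The equation for $Q$ becomes
\begin{equation}\label{veq}
v\Delta v=\frac N2\left(|\nabla v|^2+1-v^2\right)\quad\text{in }\R^n.
\end{equation}
We introduce the moments
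\[
M_j:=\int v^{-N-j}\quad(-2\le j\le2),\qquad M_j^*:=\int v_*^{-N-j},\quad m_j:=\frac{M_j}{M_j^*}\quad(-1\le j\le2).
\]
Then $\int Q^2$, $E$ and $\int Q^{2p}$ equal $\ell^nM_{-2}$, $\ell^nM_0$ and $\ell^nM_2$ respectively. By \eqref{beta},
\begin{equation}\label{Mstar}
M_{-1}^*=M_0^*=|\Sp^n|,\qquad M_1^*=\frac{N+1}{N}|\Sp^n|,\qquad M_2^*=\frac{N+3}{N}|\Sp^n|.
\end{equation}
The two quantities to be compared with $\Lambda$ are
\begin{equation}\label{Xz}
X:=\frac{M_2}{M_0}=\frac{N+3}{N}\,\frac{m_2}{m_0},\qquad z:=m_0^2.
\end{equation}
Since $E=\ell^n|\Sp^n|m_0$ and $S_N^{N/2}=\ell^N|\Sp^N|$, the estimate \eqref{mainest} is equivalent to
\begin{equation}\label{goal}
\Lambda<K_Nz,\qquad K_N:=\left(\frac{2\pi|\Sp^n|}{|\Sp^N|}\right)^2=4\pi\,\frac{\Gamma(\frac{N+1}2)^2}{\Gamma(\frac N2)^2}.
\end{equation}

\step{Step 2. Controlling $\Lambda$ by $X$.}

We claim that for every $\tau\in\R$,
\begin{equation}\label{temple}
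\left(1+\frac{2\tau}{N}-\frac{\tau^2}{N(N-2)}\right)\Lambda\le N\left(X+2\tau+\frac{\tau^2}{N}\right).
\end{equation}
By Proposition \ref{propQ} (2), the polynomial $\sigma(\sigma-\lambda_1)$ is non-negative on the spectrum of $A$. Therefore
\begin{equation}\label{temple0}
\lambda_1\langle A\psi,\psi\rangle\le\|A\psi\|_2^2\qquad\text{for all }\psi\in H^2(\R^n).
\end{equation}
Let $Z:=x\cdot\nabla Q+\frac{N-2}{2}Q$. The equation for $Q$ gives $AQ=(p-1)Q^p$ and $AZ=2Q$. Integrating by parts and using $\int Q^2=E/N$, we find
\[
\langle Z,Q^p\rangle=\left(\frac{N-2}2-\frac n{p+1}\right)E=\frac{N-2}{2N}E,\qquad
\langle Z,Q\rangle=\left(\frac{N-2}2-\frac n2\right)\frac EN=-\frac{E}{2N}.
\]
Now choose $\psi:=\frac{N-2}4Q+\frac\tau2Z$. Then $A\psi=Q^p+\tau Q$, and
\[
\langle A\psi,\psi\rangle=\frac{N-2}{4}\left(1+\frac{2\tau}N-\frac{\tau^2}{N(N-2)}\right)E,\qquad
\|A\psi\|_2^2=\left(X+2\tau+\frac{\tau^2}N\right)E.
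\]
Inserting this in \eqref{temple0} and multiplying by $N/E$ yields \eqref{temple}.

\step{Step 3. A chain of inequalities between the moments.}

Let $j\in\{0,1,2\}$ and $s=N+j$. We multiply \eqref{veq} by $v^{-s}$ and integrate by parts, which is allowed by the exponential decay of $Q$ and $\nabla Q$. This gives
\[
\left(s-1-\frac N2\right)\int v^{-s}|\nabla v|^2=\frac N2\,(M_j-M_{j-2}).
\]
In particular $M_j>M_{j-2}$, and so $X>1$. By \eqref{beta2}, the quotient $\int v^{-s}|\nabla v|^2/\int v^{-s}$ equals its value for $v_*$ multiplied by
\[
\gamma_j:=g_j\left(1-\frac{M_{j-2}}{M_j}\right),\qquad g_j:=\frac{N(n+2j)}{n(N+2j-2)}.
\]
Explicitly,
\[
g_0=\frac N{N-2},\qquad g_1=\frac{N+1}{N-1},\qquad g_2=\frac{N(N+3)}{(N-1)(N+2)}<g_1.
\]
As $s-n=j+1$, inequality \eqref{GN} reads $\gamma_j^{n/2}m_{j-1}^{j+1}m_j^{-j}\ge1$. For $j=0,1,2$ this is
\begin{equation}\label{chain}
m_{-1}\ge\gamma_0^{-n/2},\qquad m_1\le\gamma_1^{n/2}m_0^2,\qquad m_2^2\le\gamma_2^{n/2}m_1^3.
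\end{equation}

\step{Step 4. Dimensions $N\ge4$.}

By the Cauchy--Schwarz inequality the sequence $M_j$ is log-convex, so that $M_{-1}/M_1\ge M_0/M_2=1/X$. The last two inequalities in \eqref{chain} then give
\[
m_2\le G_N\left(1-\frac1X\right)^{n}m_0^3,\qquad G_N:=(g_1^3g_2)^{n/4}.
\]
Using \eqref{Xz} and $(1-1/X)^{-n}\ge1+n/X$, we obtain
\begin{equation}\label{Xbound}
N(X+n)\le(N+3)G_Nz.
\end{equation}
We take $\tau=\frac{2n}5$ in \eqref{temple}. Then $2\tau+\tau^2/N\le\frac{24}{25}n<n$. Since $N(N-2)=n^2-1$, \eqref{temple} and \eqref{Xbound} imply
\[
d_N\Lambda\le(N+3)G_Nz,\qquad d_N:=1+\frac{4n}{5(n+1)}-\frac{4n^2}{25(n^2-1)}.
\]
By Lemma \ref{lemcomp} (1) we have $K_N>\pi(2N-1)$. Hence \eqref{goal} will follow from
\begin{equation}\label{numer}
\frac{N+3}{2N-1}\,G_N<\pi d_N.
\end{equation}

For $N=4$ the left side of \eqref{numer} is $G_4=(1750/243)^{3/4}<4.4$, and the right side is $1.42\,\pi>4.46$.

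For $N\ge5$ we use $G_N\le g_1^n=(1+\frac2n)^n$. By Lemma \ref{lemcomp} (2), the left side of \eqref{numer} is at most $4.5$. Since $d_N$ increases with $N$, the right side is at least $\pi d_5>1.46\,\pi>4.58$. This proves \eqref{goal} for all $N\ge4$.

\step{Step 5. Dimension $N=3$.}

Now $n=2$, $p=5$, $\ell^2=\frac34$ and $K_3=16$. Estimate \eqref{Xbound} is not strong enough here. We use in addition the first inequality of \eqref{chain} and an upper bound for $z$.

The function $u=e^{-\sqrt2|x|}$ on $\R^2$ has $\|u\|_{H^1}^2=\frac{3\pi}4$ and $\int u^6=\frac{\pi}{36}$. By Proposition \ref{propQ} (1),
\[
E=\mu_0^{3/2}\le\left(\frac{3\pi}4\right)^{3/2}\left(\frac\pi{36}\right)^{-1/2}=\frac{9\sqrt3\,\pi}{4}.
\]
Since $E=3\pi m_0$, this means
\begin{equation}\label{zup}
z\le\frac{27}{16}.
\end{equation}

The Pohozaev identity gives $\gamma_0=3(1-\frac13)=2$, so $m_{-1}\ge\frac12$ by \eqref{chain}. By \eqref{Mstar},
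\[
\frac{M_{-1}}{M_1}=\frac{3m_{-1}}{4m_1}\ge\frac{3}{8m_1}.
\]
As $g_1=2$, the second inequality of \eqref{chain} yields $m_1\le2z(1-\frac{3}{8m_1})$, that is,
\[
(m_1-z)^2\le z^2-\tfrac34z.
\]
This forces $z\ge\frac34$. The right side is at most $(z-\frac38)^2$. By \eqref{zup} it is also at most $\frac59z^2<(\frac34z)^2$. Therefore
\begin{equation}\label{m1}
m_1\le2z-\tfrac38\qquad\text{and}\qquad m_1\le\tfrac74z.
\end{equation}

Next, $g_2=\frac95$ and $X^2=4m_2^2/z$. The third inequality of \eqref{chain} and \eqref{m1} give
\[
X^2\left(1-\frac1X\right)^{-1}\le\frac{36}{5}\,\frac{m_1^3}{z}\le\frac{63}{5}\left(2z-\frac38\right)^2.
\]
We take square roots and use $X(1-1/X)^{-1/2}\ge X+\frac12$ and $\frac{63}5<3.55^2$ to get
\[
X+\tfrac12\le3.55\left(2z-\tfrac38\right).
\]
Finally, \eqref{temple} with $\tau=\frac12$ reads $\frac54\Lambda\le3(X+\frac{13}{12})$. Hence
\[
\Lambda\le\tfrac{12}5\left(X+\tfrac12\right)+\tfrac75\le17.04\,z-1.795.
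\]
By \eqref{zup} we have $1.04\,z\le1.755$, so $\Lambda\le16z-0.04$. This is \eqref{goal} for $N=3$, and Theorem \ref{thmbound} is proved. \qed

\section{Discontinuity and non-uniqueness}\label{s4}

\subsection{Symmetry breaking before bifurcation}

To pass from $p_S$ to subcritical exponents we need the following continuity property.

\begin{lem}\label{lemcont}
The quantities $E$ and $\lambda_1$, and hence $\mu_0$ and $L_b$, are continuous functions of $p\in(1,p_S]$.
\end{lem}

\begin{proof}
Let $p_k\to p$ and $Q_k:=Q_{p_k}$. We have $\|Q_k\|_{H^1}^2=\int Q_k^{p_k+1}$. This is bounded above, by the minimizing property tested with a fixed function, and bounded away from zero, by the Sobolev inequality.

Fix $2<r_1<p+1<r_2$ with $r_2$ subcritical in $\R^n$. Since $n\ge2$, the radial functions of $H^1(\R^n)$ embed compactly in $L^{r_1}\cap L^{r_2}$. So a subsequence of $Q_k$ converges to some $u\ge0$ weakly in $H^1$, strongly in $L^{r_1}\cap L^{r_2}$, and almost everywhere.

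Put $r:=\frac{p+1}{p-1}$. For large $k$, both $Q_k^{p_k+1}$ and $Q_k^{r(p_k-1)}$ are bounded by $Q_k^{r_1}+Q_k^{r_2}$, which converges in $L^1$. By dominated convergence,
\[
\int Q_k^{p_k+1}\to\int u^{p+1},\qquad p_kQ_k^{p_k-1}\to pu^{p-1}\quad\text{in }L^r(\R^n).
\]
Thus $u$ is a nonzero, non-negative radial solution, and $u=Q_p$ by uniqueness. This proves the continuity of $E$. Since $r\ge\frac N2>\frac n2$, convergence of the potentials in $L^r$ implies norm convergence of the associated quadratic forms on $H^1(\R^n)$. So $\lambda_1$ is continuous too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
First let $p=p_S$. Theorem \ref{thmbound} says that $S_N<(2L_bE)^{2/N}$. Hence there is a radial $\phi\in C_c^\infty(\R^N)$ with
\[
\|\nabla\phi\|_2^2<(2L_bE)^{2/N}\|\phi\|_{p+1}^2.
\]
Define $\phi_\epsilon(x,t):=\phi(x/\epsilon,L_bt/\epsilon)$ on $\Sigma$. For small $\epsilon$ it vanishes near $t=1$, and a change of variables gives
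\[
J_{L_b}(\phi_\epsilon)=(2L_b)^{-\frac2N}\,\frac{\|\nabla\phi\|_2^2+\epsilon^2\|\phi\|_2^2}{\|\phi\|_{p+1}^2}<E^{\frac2N}=\mu_0.
\]
We now fix this function $\phi_\epsilon$ and let $p$ vary. By Lemma \ref{lemcont}, both sides of the inequality $J_{L_b}(\phi_\epsilon)<\mu_0$ are continuous in $p$, so it persists on an interval $(p_N,p_S]$. For these $p$ we have $\mu(L_b)<\mu_0$. Since $\mu$ is continuous in $L$, it follows that $L_*<L_b$.
\end{proof}

\subsection{Discontinuity}

For the rest of this section we fix $p\in(p_N,p_S)$, so that $0<L_*<L_b$ by Theorems \ref{thmBW} and \ref{thmmain}. Let $\calH$ be the space of functions in $H^1(\Sigma)$ which are radial in $x$, and let
\[
\calC:=\{u\in\calH:u\ge0,\ \partial_tu\le0\}.
\]
This is a closed convex cone, and the embedding $\calH\subset L^{p+1}(\Sigma)$ is compact \cite{Li}. Schwarz symmetrization in $x$, followed by monotone rearrangement in $t$, does not increase $J_L$ \cite{Ka}. Consequently, for every $L$ there is a least energy solution in $\calC$.

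Consider the quadratic form
\[
B_L(\xi):=\|\xi\|_L^2-p\int_\Sigma Q^{p-1}\xi^2.
\]
Suppose that $\xi\in H^1(\Sigma)$ either vanishes on $\partial\Sigma$ or satisfies $\int_0^1\xi\,dt=0$. In both cases $\|\partial_t\xi\|_2\ge\pi\|\xi\|_2$. Applying the definition of $\lambda_1$ for each fixed $t$, we get
\begin{equation}\label{coer}
B_L(\xi)\ge\left(\frac{\pi^2}{L^2}-\lambda_1\right)\|\xi\|_2^2.
\end{equation}
The constant is positive exactly when $L<L_b$.

\begin{lem}\label{lemiso}
For each $L_1<L_b$ there is $\delta>0$ such that every nontrivial positive solution $u$ of \eqref{NLS} with $L\le L_1$ satisfies $\|u-Q(\cdot-y)\|_{p+1}\ge\delta$ for all $y\in\R^n$.
\end{lem}

\begin{proof}
By translation invariance we may take $y=0$. Elliptic regularity for the evenly reflected solution gives $u\in L^\infty\cap H^2(\Sigma)$. So $\xi:=\partial_tu$ belongs to $H_0^1(\Sigma)$, and $\xi\neq0$ by Proposition \ref{propQ} (1). Differentiating the equation in $t$ and testing with $\xi$, we find
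\[
\|\xi\|_{L_1}^2\le\|\xi\|_L^2=p\int_\Sigma u^{p-1}\xi^2.
\]
Since $Q$ is bounded, \eqref{coer} and the Sobolev inequality give $B_{L_1}(\xi)\ge c\|\xi\|_{p+1}^2$, where $c>0$ is independent of $u$ and $L$. By H\"older's inequality,
\[
c\|\xi\|_{p+1}^2\le p\int_\Sigma(u^{p-1}-Q^{p-1})\xi^2\le p\,\|u^{p-1}-Q^{p-1}\|_{\frac{p+1}{p-1}}\|\xi\|_{p+1}^2.
\]
The lemma follows because $u\mapsto|u|^{p-1}$ is continuous from $L^{p+1}$ to $L^{\frac{p+1}{p-1}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmjump}]
(1) If $u$ were a nontrivial least energy solution for some $L<L_*$, then $J_{L_*}(u)<J_L(u)=\mu_0=\mu(L_*)$, which is impossible.

(3) For $L>L_*$ we have $\mu(L)<\mu_0$, so all least energy solutions are nontrivial. We apply Lemma \ref{lemiso} with any $L_1\in(L_*,L_b)$, and decrease $\delta$ so that $L_*+\delta\le L_1$.

(2) The function $Q$ has least energy at $L_*$ because $\mu(L_*)=\mu_0$. Let $L_k\downarrow L_*$, and let $u_k\in\calC$ be least energy solutions for $L_k$. Then
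\[
\|u_k\|_{L_k}^2=\|u_k\|_{p+1}^{p+1}=\mu(L_k)^{\frac{p+1}{p-1}}\to E.
\]
A subsequence converges to some $u_*\in\calC$, weakly in $\calH$ and strongly in $L^{p+1}$. Thus $\|u_*\|_{p+1}^{p+1}=E$ and $\|u_*\|_{L_*}^2\le E$. Equality must hold since $J_{L_*}(u_*)\ge\mu_0$, and so $u_*$ is a least energy solution for $L_*$. By (3), it is not a translate of $Q$. Finally, with $\beta:=\|\partial_tu_*\|_2^2/\|u_*\|_{p+1}^2>0$,
\[
\mu(L)\le J_L(u_*)=\mu_0-\beta\,(L_*^{-2}-L^{-2})\qquad\text{for }L>L_*.
\]
As $\mu=\mu_0$ on $(0,L_*]$, the function $\mu$ is not differentiable at $L_*$.
\end{proof}

\subsection{Non-uniqueness}

\begin{proof}[Proof of Theorem \ref{thmtwo}]
Fix $L\in[L_*,L_b)$. The preceding proof provides a nontrivial least energy solution $u_1\in\calC$. We obtain $u_2$ by a mountain pass argument between $Q$ and $u_1$ inside $\calC$. Let
\[
\calS:=\{u\in\calH:\|u\|_L=1\},\qquad\Phi(u):=\int_\Sigma|u|^{p+1},\qquad q_0:=\frac{Q}{\|Q\|_L},\qquad q_1:=\frac{u_1}{\|u_1\|_L}.
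\]
On $\calS$ we have $J_L=\Phi^{-2/(p+1)}$. In particular $\Phi(q_1)\ge\Phi(q_0)$.

\step{Step 1. The trivial solution is a strict local minimizer.}

The functional $J_L$ is $C^2$ on $\calH\setminus\{0\}$. On the hyperplane $\langle\xi,Q\rangle_L=\int_\Sigma Q^p\xi=0$, its second derivative at $Q$ is a positive multiple of $B_L$. For $\xi$ in this hyperplane write $\xi=\bar\xi+\tilde\xi$ with $\bar\xi=\int_0^1\xi\,dt$. Then $B_L(\xi)=B_L(\bar\xi)+B_L(\tilde\xi)$, and $B_L(\tilde\xi)>0$ unless $\tilde\xi=0$, by \eqref{coer}.

By Proposition \ref{propQ} (2), $B_L(\bar\xi)=-\langle A\bar\xi,\bar\xi\rangle\ge0$. If equality holds, then $\bar\xi$ minimizes this form under the constraint, so $A\bar\xi=cQ^p$ for some constant $c$. Pairing with $Q$ gives $cE=(p-1)\langle\bar\xi,Q^p\rangle=0$. Hence $A\bar\xi=0$, and $\bar\xi=0$ because it is radial.

So $B_L$ is positive definite on the hyperplane. It differs from $\|\cdot\|_L^2$ by a compact form, and is therefore coercive there. It follows that for some $\rho\in(0,\|q_1-q_0\|_L)$,
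\begin{equation}\label{ring}
\sup\{\Phi(u):u\in\calS,\ \|u-q_0\|_L=\rho\}<\Phi(q_0).
\end{equation}

\step{Step 2. A flow preserving the cone.}

Define $T:\calH\to\calH$ by $\langle Tu,\xi\rangle_L=\int_\Sigma|u|^{p-1}u\,\xi$. This map is compact, and Lipschitz on bounded sets. For $u\in\calC$ we have
\[
Tu=\int_0^\infty e^{-\sigma}e^{\sigma\Delta_x}e^{\sigma L^{-2}\partial_t^2}(u^p)\,d\sigma,
\]
where $\partial_t^2$ carries Neumann conditions. The Neumann heat flow on an interval preserves positivity and monotonicity, so $T\calC\subset\calC$.

The vector field $V(u):=Tu-\Phi(u)u$ is tangent to $\calS$ and generates a global flow on $\calS$, along which
\begin{equation}\label{flow}
\frac{d}{d\sigma}\Phi(u)=(p+1)\|V(u)\|_L^2.
\end{equation}
For $u\in\calC$ and small $h>0$ we have $u+hV(u)=(1-h\Phi(u))u+hTu\in\calC$. By \cite{Br}, the forward flow preserves $\calC\cap\calS$. It fixes $q_0$ and $q_1$.

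\step{Step 3. The second solution.}

Let $b$ be the supremum of $\min_\gamma\Phi$ over all continuous paths $\gamma$ in $\calC\cap\calS$ from $q_0$ to $q_1$. The normalized segment shows that $b>0$, and \eqref{ring} shows that $b<\Phi(q_0)$.

There is a sequence $w_k\in\calC\cap\calS$ with $\Phi(w_k)\to b$ and $V(w_k)\to0$. Indeed, otherwise there would be $\epsilon>0$ with $\|V\|_L\ge\epsilon$ on $\calC\cap\calS\cap\{|\Phi-b|\le\epsilon\}$. By \eqref{flow}, the flow would then carry a path with $\min\Phi>b-\epsilon$, in finite time, to a path with $\min\Phi\ge b+\epsilon$. This contradicts the definition of $b$.

Since $T$ is compact and $b>0$, a subsequence of $w_k=(Tw_k-V(w_k))/\Phi(w_k)$ converges to some $w\in\calC\cap\calS$ with $Tw=bw$ and $\Phi(w)=b$. Then $u_2:=b^{-1/(p-1)}w$ is a positive solution of \eqref{NLS}, and
\[
J_L(u_2)=b^{-\frac2{p+1}}>\Phi(q_0)^{-\frac2{p+1}}=\mu_0.
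\]
In particular $u_2$ is nontrivial. For $i=1,2$, the function $\partial_tu_i\le0$ is a nonzero solution of the linearized equation, so it is negative in $\Sigma$ by the strong maximum principle.
\end{proof}

\appendix

\section{A computational lemma}

The following estimates were used in Step 4 of \S\ref{s3}.

\begin{lem}\label{lemcomp}
\leavevmode
\begin{enumerate}
\item The constant $K_N$ of \eqref{goal} satisfies $K_N>\pi(2N-1)$ for all $N\ge3$.
\item The function $h(y):=\frac{y+4}{2y+1}\left(1+\frac2y\right)^y$ satisfies $h(y)\le\frac92$ for all $y\ge4$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $k_N:=K_N/(2N-1)$. From $K_{N+2}/K_N=(N+1)^2/N^2$ we get
\[
\frac{k_{N+2}}{k_N}=\frac{2N^3+3N^2-1}{2N^3+3N^2}<1.
\]
By Stirling's formula $k_N\to\pi$. Hence $k_N>\pi$.

(2) Since $1/\sigma$ is convex, the trapezoidal rule gives $\log(1+\frac2y)=\int_y^{y+2}\frac{d\sigma}{\sigma}\le\frac1y+\frac1{y+2}$. Therefore
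\[
\frac{h'(y)}{h(y)}=\log\left(1+\frac2y\right)-\frac2{y+2}-\frac7{(y+4)(2y+1)}\le\frac{2}{y(y+2)}-\frac7{(y+4)(2y+1)}.
\]
The right side has the sign of $8+4y-3y^2$, which is negative for $y\ge4$. So $h(y)\le h(4)=\frac92$.
\end{proof}

\end{document}
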